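\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\Four}{\dim_{\mathrm{F}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\newtheorem*{rem*}{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Fourier dimension of unions of spheres and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Wolff and Kolasa--Wolff, a compact subset of $\RR^d$, $d\geq 2$, which contains a sphere of every radius in $(0,1)$ has Hausdorff dimension $d$. Fraser, Harris and Kroon asked whether it must also have Fourier dimension $d$. We show that the answer is no for every $d\geq 2$. The Fourier dimension can be $d-1$, and the Fourier decay provided by a single sphere cannot in general be improved by any prescribed factor tending to zero. We also solve the mixed Fourier--Hausdorff Furstenberg problem left open by Fraser and Yang, together with its analogue for $k$-planes in $\RR^d$.
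\end{abstract}

\maketitle

\section{Introduction}
This paper settles two problems about how small the Fourier dimension of a set of Kakeya type can be. We begin with the definition.

\begin{defn*}
For a Borel probability measure $\mu$ on $\RR^d$, write $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. The Fourier dimension $\Four E$ of a non-empty compact set $E\subset\RR^d$ is the supremum of those $s\in[0,d]$ for which $E$ supports a probability measure $\mu$ with
\[
|\widehat\mu(\xi)|\ll|\xi|^{-s/2}.
\]
It never exceeds the Hausdorff dimension $\Haus E$, and $E$ is called a Salem set when the two are equal.
\end{defn*}

\begin{rem*}
For non-compact sets, it matters whether $\mu$ is required to live on a compact subset; see \cite{EPS}. Our sets are compact, so this distinction plays no role. For general background, see \cite{Ma2}.
\end{rem*}

Oberlin \cite{O} proved that a compact planar set containing a unit segment in every direction has Fourier dimension $2$. Thus planar Kakeya sets are Salem. In the classical companion to the Kakeya problem, segments in every direction are replaced by circles of every radius. Besicovitch and Rado \cite{BR} and Kinney \cite{Ki} showed that such a set can have measure zero. Its Hausdorff dimension, however, must be full. This was proved in \cite{W} for $d=2$ and in \cite{KW} for $d\geq 3$.

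\begin{thm*}[Wolff, Kolasa--Wolff]
Let $d\geq 2$. If a compact set $E\subset\RR^d$ contains a sphere of every radius $r\in(0,1)$, then $\Haus E=d$.
\end{thm*}

The Fourier transform of the surface measure on one sphere is $O(|\xi|^{-(d-1)/2})$, so such a set has $\Four E\geq d-1$. Fraser, Harris and Kroon noted that no better bound was known, and asked whether the analogue of Oberlin's theorem holds \cite[Question 7.1]{FHK}.\footnote{Their Question 7.2, on Kakeya sets in $\RR^d$ for $d\geq3$, was answered by Fraser \cite{Fr}.}

\begin{ques*}[Fraser--Harris--Kroon]
Suppose that $E\subset\RR^d$ contains a sphere of every radius $r\in(0,1)$. Must $\Four E=d$?
\end{ques*}

Our first result shows that the trivial bound is in fact the correct one.

\begin{thm}\label{thm:spheres}
Let $d\geq 2$, and let $\omega:[0,\infty)\to(0,1]$ be a non-increasing function tending to zero. There is a compact set $E\subset\RR^d$ which contains a sphere of every radius $r\in(0,1]$ and supports no non-zero distribution $u$ with
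\begin{equation}\label{eq:decay}
|\widehat u(\xi)|\ll\omega(|\xi|)(1+|\xi|)^{-(d-1)/2}.
\end{equation}
In particular, there is a compact set $E\subset\RR^d$ containing a sphere of every radius $r\in(0,1]$ with
\[
\Four E=d-1 .
\]
\end{thm}

\begin{rem}
The second assertion follows from the first on taking $\omega(\rho)=1/\log(e+\rho)$. Since $\Haus E=d$, this set is not Salem. The first assertion is false for $\omega\equiv1$, as the surface measure on any one of the spheres shows.
\end{rem}

Our second result concerns lines and planes. For $1\leq k<d$, let $A(d,k)$ be the manifold of affine $k$-planes in $\RR^d$. Its dimension is
\[
D=(k+1)(d-k).
\]

\begin{defn*}
Let $s\in(0,k]$ and $t\in(0,D]$. A compact set $K\subset\RR^d$ is an FH-$(s,t)$-Furstenberg set for $k$-planes if there is a family $\Lambda\subset A(d,k)$ with $\Haus\Lambda\geq t$ such that, for each $P\in\Lambda$, the set $K\cap P$ has Fourier dimension at least $s$ as a subset of $P\cong\RR^k$. We write $\Delta_{d,k}(s,t)$ for the infimum of $\Four K$ over all such sets.
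\end{defn*}

The planar case was introduced by Fraser and Yang \cite{FY}, as a Fourier analytic version of the Furstenberg set problem solved by Ren and Wang \cite{RW}. They determined the least Fourier dimension in three related problems. For this one, they obtained the following bounds \cite[Theorem B]{FY}.

\begin{thm*}[Fraser--Yang]
Let $s\in(0,1]$. Then $\Delta_{2,1}(s,t)=0$ for $0<t\leq1$, and
\[
\min\{s,2(t-1)\}\leq\Delta_{2,1}(s,t)\leq s\qquad\text{for }1<t\leq 2 .
\]
\end{thm*}

They left the exact value for $1<t<1+s/2$ as an open question. We find it, in every dimension and codimension.

\begin{thm}\label{thm:furst}
Let $1\leq k<d$, $s\in(0,k]$ and $t\in(0,D]$. Then
\[
\Delta_{d,k}(s,t)=\min\bigl\{s,\,2\max\{0,t-D+k\}\bigr\},
\]
and the infimum is attained with a compact family $\Lambda$. In particular,
\[
\Delta_{2,1}(s,t)=\min\{s,2(t-1)\}\qquad\text{for }1<t\leq2 .
\]
\end{thm}

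\begin{rem}
The main point is the upper bound $2(t-D+k)$. The set which gives it contains a relatively open piece of each plane of the family. For example, when $1<t<2$ we obtain a planar set of Fourier dimension at most $2(t-1)$ which contains a unit segment of each line in a $t$-dimensional family.
\end{rem}

\section{Notation and preliminaries}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. For $v\in\RR$, we put $e(v)=e^{2\pi iv}$ and let $\|v\|$ be the distance from $v$ to $\ZZ$. The sphere and the closed ball with centre $c$ and radius $r$ are $S(c,r)$ and $B(c,r)$.

We will use Frostman's lemma, the inequality $\Haus(X\times Y)\geq\Haus X+\Haus Y$ (see \cite[Chapter 8]{Ma1} for both), and the following standard estimate \cite[Example 4.6]{Fa}.

\begin{lma}\label{lma:cantor}
Let $[0,1]=F_0\supset F_1\supset\cdots$, where $F_j$ is a finite union of disjoint closed intervals whose maximal length tends to zero. Suppose that each interval of $F_{j-1}$ contains at least $m_j\geq2$ intervals of $F_j$, and that the intervals of $F_j$ are separated by gaps of length at least $\epsilon_j$, where $0<\epsilon_{j+1}<\epsilon_j$. Then
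\[
\Haus\bigcap_jF_j\geq\liminf_{j\to\infty}\frac{\log(m_1\cdots m_{j-1})}{-\log(m_j\epsilon_j)} .
\]
\end{lma}

Our two main constructions rest on the same principle. A measure with enough Fourier decay must give positive mass to a fine periodic system of holes. Hence a set which avoids such holes at arbitrarily small scales has small Fourier dimension. In qualitative form, this is Rajchman's argument for $H$-sets \cite[Chapter IX]{Z}. Hambrook and Yu \cite{HY} used a quantitative form, with holes around the points of a lattice, to bound the Fourier dimension of the badly approximable vectors.

For Theorem \ref{thm:spheres}, the holes are concentric spherical shells. Fix $\omega$ as in that theorem, and define a norm on $C_c^\infty(\RR^d)$ by
\[
\|f\|_\omega=\int|\widehat f(\xi)|\,\omega(|\xi|)(1+|\xi|)^{-(d-1)/2}\,d\xi .
\]
If $u$ is a compactly supported distribution satisfying \eqref{eq:decay}, then Parseval's formula gives
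\begin{equation}\label{eq:pairing}
|\langle u,f\rangle|\ll\|f\|_\omega\qquad\text{for all }f\in C_c^\infty(\RR^d).
\end{equation}
The next result says that cutting fine shells out of a test function costs little in this norm.

\begin{thm}\label{thm:shells}
Let $c\in\RR^d$ and $f\in C_c^\infty(\RR^d\setminus\{c\})$. Let $h$ be a smooth $1$-periodic function on $\RR$ with $\int_0^1h=1$, and put
\[
f_N(x)=f(x)\,h(N|x-c|).
\]
Then $\|f-f_N\|_\omega\to0$ as $N\to\infty$.
\end{thm}

For Theorem \ref{thm:furst}, the holes are small cubes around the points of a rectangular lattice. Let $k\geq1$ and $\kappa=1/(20k)$. For real numbers $1\leq H\leq N$, define
\[
G(H,N)=\Bigl\{(x,y)\in\RR^k\times\RR:\ \max_{1\leq i\leq k}\Bigl\|\frac{Nx_i}{H}\Bigr\|\leq\frac{\kappa}{H},\ \ \|Ny\|\leq\kappa\Bigr\}.
\]
We need the following variant of the lattice counting estimates in \cite[Theorem 4.1]{Y} and \cite{HY}.

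\begin{thm}\label{thm:lattice}
Let $0<\sigma<k$, and let $\mu$ be a Borel probability measure on $\RR^{k+1}$ with $|\widehat\mu(\xi)|\ll|\xi|^{-\sigma}$. There is a constant $C$ such that
\[
\mu(G(H,N))>0\qquad\text{whenever }1\leq H\leq N\text{ and }N^\sigma>CH^k .
\]
\end{thm}

Theorems \ref{thm:shells} and \ref{thm:lattice} are proved in Section \ref{sec:proofs}.

\section{Spheres of every radius}
This section contains the proof of Theorem \ref{thm:spheres}. We first treat radii in an interval $[a,2a]$, where $a>0$ is fixed. To a compact set $\Gamma\subset\RR^d\times[a,2a]$ we associate the compact set
\[
E(\Gamma)=\bigcup_{(c,r)\in\Gamma}S(c,r).
\]
We write $\pi(\Gamma)$ for the set of radii which occur in $\Gamma$.

The basic step starts from a concentric family. We divide its radii into blocks of length $1/N$, and slide the spheres of each block until they are internally tangent at one point. This opens gaps near the direction of tangency, and the gaps contain pieces of the shells in Theorem \ref{thm:shells}.

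\begin{lma}\label{lma:slide}
Let $f\in C_c^\infty(\RR^d)$ with $\diam(\supp f)\leq a/10$. Let $c\in\RR^d$, let $I\subset[a,2a]$ be a compact interval, and let $\epsilon>0$. Then there are a compact set $\Gamma\subset B(c,\epsilon)\times I$ with $\pi(\Gamma)=I$ and a function $g\in C_c^\infty(\RR^d)$ such that
\begin{equation}\label{eq:good}
\supp g\subset\supp f\setminus E(\Gamma)\qquad\text{and}\qquad\|f-g\|_\omega<\epsilon .
\end{equation}
\end{lma}

\begin{proof}
If $f=0$, or if $\supp f$ meets $B(c,a/2)$, then $\supp f\subset B(c,3a/5)$, and we can take $\Gamma=\{c\}\times I$ and $g=f$. So assume that $f\neq0$ and that $|x-c|>a/2$ on $\supp f$.

Write $\theta(x)=(x-c)/|x-c|$. Fix $z\in\supp f$ and put $\theta_0=\theta(z)$. For $x\in\supp f$ we have $|\theta(x)-\theta_0|\leq2|x-z|/|z-c|\leq2/5$, and hence
\begin{equation}\label{eq:cap}
0\leq1-\theta(x)\cdot\theta_0=\tfrac12|\theta(x)-\theta_0|^2<\tfrac1{10}.
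\end{equation}
For a large number $N>1/\epsilon$, let
\[
\Gamma=\Bigl\{\Bigl(c-\frac{v}{N}\theta_0,\ \frac{m+v}{N}\Bigr):\ m\in\ZZ,\ v\in[0,1],\ \frac{m+v}{N}\in I\Bigr\}.
\]
This is a compact subset of $B(c,\epsilon)\times I$, and $\pi(\Gamma)=I$.

Suppose that $x\in\supp f$ lies on the sphere with parameters $m$ and $v$. By Taylor's theorem,
\[
m+v=N\Bigl|x-c+\frac vN\theta_0\Bigr|=N|x-c|+v\,\theta(x)\cdot\theta_0+O\Bigl(\frac1{aN}\Bigr).
\]
Therefore $N|x-c|=m+v(1-\theta(x)\cdot\theta_0)+O(1/(aN))$. By \eqref{eq:cap}, for all large $N$,
\begin{equation}\label{eq:near}
\bigl\|N|x-c|\bigr\|\leq\tfrac15\qquad\text{for every }x\in\supp f\cap E(\Gamma).
\end{equation}

Fix a smooth $1$-periodic function $h$ with $\int_0^1h=1$ and $h(v)=0$ whenever $\|v\|\leq1/4$. Put $g(x)=f(x)h(N|x-c|)$. Every $x\in\supp g$ lies in $\supp f$ and satisfies $\|N|x-c|\|\geq1/4$. By \eqref{eq:near}, such a point is not in $E(\Gamma)$. Finally, $\|f-g\|_\omega<\epsilon$ for large $N$, by Theorem \ref{thm:shells}.
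\end{proof}

We need a single family $\Gamma$ which works for countably many pairs $(f,\epsilon)$. We obtain it by a category argument, of the kind used by K\"orner \cite{Ko} to construct Besicovitch sets. Let $\mathcal X_a$ be the collection of compact sets $\Gamma\subset\RR^d\times[a,2a]$ with $\pi(\Gamma)=[a,2a]$, equipped with the Hausdorff metric. The condition on $\pi(\Gamma)$ is preserved under limits, so $\mathcal X_a$ is complete.

\begin{lma}\label{lma:baire}
Let $f\in C_c^\infty(\RR^d)$ with $\diam(\supp f)\leq a/10$, and let $\epsilon>0$. Let $\mathcal U_a(f,\epsilon)$ be the set of $\Gamma\in\mathcal X_a$ for which some $g\in C_c^\infty(\RR^d)$ satisfies \eqref{eq:good}. Then $\mathcal U_a(f,\epsilon)$ is open and dense in $\mathcal X_a$.
\end{lma}

\begin{proof}
If $\Gamma'$ is within distance $\eta$ of $\Gamma$, then $E(\Gamma')$ lies in the $2\eta$-neighbourhood of $E(\Gamma)$. Disjoint compact sets are a positive distance apart. So a function $g$ which works for $\Gamma$ also works for all nearby $\Gamma'$, and $\mathcal U_a(f,\epsilon)$ is open.

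To prove density, let $\Gamma\in\mathcal X_a$ and $\eta>0$. Choose points $(c_1,r_1),\dots,(c_n,r_n)$ of $\Gamma$ such that every point of $\Gamma$ is within $\eta$ of one of them. The intervals
\[
I_i=[r_i-\eta,r_i+\eta]\cap[a,2a]
\]
then cover $[a,2a]$. Put $g_0=f$. For $i=1,\dots,n$ in turn, apply Lemma \ref{lma:slide} to $g_{i-1}$, $c_i$ and $I_i$, with $\min\{\eta,\epsilon/n\}$ in place of $\epsilon$. This is allowed because the supports decrease. We obtain compact sets $\Gamma_i\subset B(c_i,\eta)\times I_i$ with $\pi(\Gamma_i)=I_i$, and functions $g_i$ with
\[
\supp g_i\subset\supp g_{i-1}\setminus E(\Gamma_i),\qquad\|g_{i-1}-g_i\|_\omega<\epsilon/n .
\]
Let $\Gamma'=\Gamma_1\cup\dots\cup\Gamma_n$. Then $\Gamma'\in\mathcal X_a$, the support of $g_n$ lies in $\supp f\setminus E(\Gamma')$, and $\|f-g_n\|_\omega<\epsilon$. Thus $\Gamma'\in\mathcal U_a(f,\epsilon)$. Each $\Gamma_i$ is non-empty and lies within $2\eta$ of $(c_i,r_i)$, so the distance from $\Gamma'$ to $\Gamma$ is at most $3\eta$.
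\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Fix a smooth function $\psi$ supported in $B(0,1)$ with $\int\psi=1$. Put $\psi_n(x)=n^d\psi(nx)$ and $\psi_{n,z}(x)=\psi_n(z-x)$.

Let $a\in\{2^{-1},2^{-2},\dots\}$. Let $V_a$ be the open ball with centre $z_a=(10a,0,\dots,0)$ and radius $3a$. These balls are pairwise disjoint, they do not contain the origin, and they shrink to it as $a\to0$. By Lemma \ref{lma:baire} and Baire's theorem, the intersection of the sets
\[
\mathcal U_a(\psi_{n,z},1/m),\qquad z\in\QQ^d,\quad m,n\in\NN,\quad n\geq20/a,
\]
is dense in $\mathcal X_a$. Choose $\Gamma_a$ in this intersection within distance $a/2$ of $\{z_a\}\times[a,2a]$. Then $E(\Gamma_a)\subset V_a$. The set
\[
E=\{0\}\cup\bigcup_aE(\Gamma_a)
\]
is compact and contains a sphere of every radius in $(0,1]$.

Let $u$ be a distribution supported in $E$ which satisfies \eqref{eq:decay}. Fix $a$, an integer $n\geq20/a$, and a point $z\in\QQ^d$ with $B(z,1/n)\subset V_a$. For each $m\in\NN$ there is a test function $g$ supported in $V_a\setminus E(\Gamma_a)=V_a\setminus E$ with $\|\psi_{n,z}-g\|_\omega<1/m$. Since $\langle u,g\rangle=0$, it follows from \eqref{eq:pairing} that
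\[
|(u*\psi_n)(z)|=|\langle u,\psi_{n,z}-g\rangle|\ll1/m .
\]
The implied constant depends only on $u$, so $(u*\psi_n)(z)=0$. By continuity, this holds for all $z\in\RR^d$ with $B(z,1/n)\subset V_a$. Letting $n\to\infty$, we see that $u$ vanishes on $V_a$.

As $a$ was arbitrary, $\supp u\subset\{0\}$, and so $\widehat u$ is a polynomial. By \eqref{eq:decay} it tends to zero at infinity. Hence $u=0$.
\end{proof}

\begin{rem*}
The same argument shows that $\Four E(\Gamma)=d-1$ for a residual set of $\Gamma\in\mathcal X_a$. In the sense of category, therefore, the failure of the Salem property is typical.
\end{rem*}

\section{Furstenberg sets}
We now turn to Theorem \ref{thm:furst}. For a $(d-k)\times k$ matrix $M$ and a vector $b\in\RR^{d-k}$, let
\[
P_{M,b}=\{(x,Mx+b):x\in\RR^k\}.
\]
We regard $(M,b)$ as a point of $\RR^D$, with the Euclidean norm. The map $(M,b)\mapsto P_{M,b}$ is a smooth chart of $A(d,k)$, so it preserves Hausdorff dimension. The finitely many charts obtained by permuting the coordinates of $\RR^d$ cover $A(d,k)$.

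We start with the main example. At each scale, the holes and the slopes are arranged as in Elekes's grid example for the Szemer\'edi--Trotter theorem \cite{E}. The intercepts are shifted so that the planes pass between the holes.

\begin{lma}\label{lma:example}
Let $0\leq\beta<k$. There are compact sets $\Lambda\subset\RR^D$ and $K\subset\RR^d$ with
\[
\Haus\Lambda\geq D-k+\beta\qquad\text{and}\qquad\Four K\leq2\beta,
\]
such that $(x,Mx+b)\in K$ for all $(M,b)\in\Lambda$ and all $x\in[0,1]^k$.
\end{lma}

\begin{proof}
Put $\alpha=\beta/k\in[0,1)$ and recall that $\kappa=1/(20k)$. Let $N_0=1$, and choose $N_1,N_2,\dots$ successively so that $N_j\geq100N_{j-1}^{\,j}$ and, if $\alpha>0$, also $\kappa N_j^\alpha\geq2N_{j-1}$. Put $H_j=N_j^\alpha$ and define
\begin{align*}
A_1&=\{a\in[0,1]:\ \dist(a,H_j^{-1}\ZZ)\leq\kappa/N_j\text{ for all }j\geq1\},\\
A_2&=\{b\in[0,1]:\ \|N_jb\|\geq1/4\text{ for all }j\geq1\}.
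\end{align*}
We claim that
\begin{equation}\label{eq:dims}
\Haus A_1\geq\alpha\qquad\text{and}\qquad\Haus A_2=1 .
\end{equation}
If $\alpha=0$, the first assertion holds because $0\in A_1$. If $\alpha>0$, let $F_j$ be the union of those intervals $[p/H_j-\kappa/N_j,\,p/H_j+\kappa/N_j]$, $p\in\ZZ$, which lie in $F_{j-1}$. Each interval of $F_{j-1}$ contains at least $2\kappa H_j/N_{j-1}-2$ of them. So Lemma \ref{lma:cantor} applies with $m_j=\lfloor\kappa H_j/N_{j-1}\rfloor$ and $\epsilon_j=1/(2H_j)$. Since
\[
m_j\epsilon_j\asymp1/N_{j-1}\qquad\text{and}\qquad\log m_{j-1}=(\alpha+o(1))\log N_{j-1},
\]
we get $\Haus A_1\geq\alpha$. For $A_2$, use instead the intervals $[(p+\frac14)/N_j,\,(p+\frac34)/N_j]$, with $m_j=\lfloor N_j/(4N_{j-1})\rfloor$ and $\epsilon_j=1/(2N_j)$. This proves \eqref{eq:dims}.

Let $\Lambda$ be the set of $(M,b)\in[0,1]^D$ such that the first row of $M$ belongs to $A_1^k$ and the first entry of $b$ belongs to $A_2$. By \eqref{eq:dims} and the product inequality,
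\[
\Haus\Lambda\geq k\alpha+1+(D-k-1)=D-k+\beta .
\]
Define
\[
K_0=\{(x,a\cdot x+b):\ x\in[0,1]^k,\ a\in A_1^k,\ b\in A_2\}\subset\RR^{k+1}
\]
and $K=K_0\times[0,k+1]^{d-k-1}$. These sets are compact, and $K$ contains the required pieces of planes.

Next we show that
\begin{equation}\label{eq:avoid}
K_0\cap G(H_j,N_j)=\emptyset\qquad\text{for all }j\geq1 .
\end{equation}
Write $H=H_j$ and $N=N_j$. Suppose that $(x,y)\in G(H,N)$ and $y=a\cdot x+b$, with $x,a,b$ as in the definition of $K_0$. For each $i$ there are integers $p_i,q_i$ with
\[
a_i=\frac{p_i}{H}+\delta_i,\qquad\frac{Nx_i}{H}=q_i+\eta_i,\qquad|\delta_i|\leq\frac\kappa N,\qquad|\eta_i|\leq\frac\kappa H .
\]
Here $|p_i|\leq2H$ and $|x_i|\leq1$. Hence
\[
Na_ix_i=p_iq_i+p_i\eta_i+N\delta_ix_i
\]
is within $3\kappa$ of an integer. It follows that
\[
\|Ny\|\geq\|Nb\|-3k\kappa\geq\tfrac14-\tfrac3{20}=\tfrac1{10}>\kappa .
\]
This contradicts $(x,y)\in G(H,N)$, and \eqref{eq:avoid} follows.

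Finally, suppose that $\Four K>2\beta$. Then $K$ supports a probability measure whose Fourier transform is $O(|\xi|^{-\sigma})$ for some $\sigma\in(\beta,k)$. Its projection $\mu$ to the first $k+1$ coordinates is supported in $K_0$ and obeys the same bound. Since $H_j^k=N_j^\beta$ and $\sigma>\beta$, Theorem \ref{thm:lattice} gives $\mu(G(H_j,N_j))>0$ for all large $j$. This contradicts \eqref{eq:avoid}.
\end{proof}

For the lower bound we average measures over the family of planes, as Oberlin \cite{O} and Fraser and Yang \cite{FY} did for lines in $\RR^2$.

\begin{lma}\label{lma:lower}
Let $K\subset\RR^d$ be an FH-$(s,t)$-Furstenberg set for $k$-planes, and suppose that $\beta=t-D+k>0$. Then $\Four K\geq\min\{s,2\beta\}$.
\end{lma}

\begin{proof}
After permuting coordinates and passing to a subfamily, we may assume that the family $\Lambda$ lies in our chart. Fix $0<\sigma<\min\{s/2,\beta\}$ and $\gamma\in(\sigma,\beta)$.

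For $R\in\NN$, let $Z_R$ be the set of triples $(M,b,\nu)$ such that $|(M,b)|\leq R$, $\nu$ is a probability measure on $B(0,R)\subset\RR^k$,
\[
\int\dist\bigl((x,Mx+b),K\bigr)\,d\nu(x)=0,\qquad\text{and}\qquad|\widehat\nu(\eta)|\leq R|\eta|^{-\sigma}\ \text{ for all }\eta\neq0 .
\]
These conditions are closed when measures are given the weak-$*$ topology. So $Z_R$ is a compact metrizable space, and its projection $\Lambda_R\subset\RR^D$ is compact. Since $2\sigma<s$, and since invertible affine maps preserve the exponent of Fourier decay, we have $\Lambda\subset\bigcup_R\Lambda_R$. We may therefore fix $R$ with $\Haus\Lambda_R>D-k+\gamma$.

By Frostman's lemma, $\Lambda_R$ supports a probability measure $\lambda$ which gives mass $O(\rho^{D-k+\gamma})$ to every ball of radius $\rho$. Let $L\subset\RR^D$ be an affine subspace of codimension $k$, and let $0<\rho\leq1$. The points of $\Lambda_R$ within distance $\rho$ of $L$ are covered by $O(\rho^{k-D})$ balls of radius $\rho$, so they have $\lambda$-measure $O(\rho^\gamma)$. Summing over dyadic $\rho$ and using $\gamma>\sigma$, we get
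\begin{equation}\label{eq:slab}
\int\dist\bigl((M,b),L\bigr)^{-\sigma}\,d\lambda(M,b)\ll1,
\end{equation}
uniformly in $L$.

A continuous surjection between compact metrizable spaces has a Borel right inverse. So there is a Borel map $(M,b)\mapsto\nu_{M,b}$ on $\Lambda_R$ with $(M,b,\nu_{M,b})\in Z_R$. Define a probability measure $\mu$ on $K$ by
\[
\int f\,d\mu=\iint f(x,Mx+b)\,d\nu_{M,b}(x)\,d\lambda(M,b).
\]
For non-zero $\xi=(\xi',\xi'')\in\RR^k\times\RR^{d-k}$, we have
\[
|\widehat\mu(\xi)|\leq R\int|\xi'+M^{T}\xi''|^{-\sigma}\,d\lambda(M,b).
\]
If $|\xi'|\geq2R|\xi''|$, then $|\xi'+M^T\xi''|\geq|\xi'|/2\gg|\xi|$ on $\Lambda_R$. Otherwise $|\xi''|\gg|\xi|$. In that case $L=\{(M,b):\xi'+M^T\xi''=0\}$ has codimension $k$, and
\[
|\xi'+M^T\xi''|=|\xi''|\dist\bigl((M,b),L\bigr),
\]
so we can apply \eqref{eq:slab}. In both cases $|\widehat\mu(\xi)|\ll|\xi|^{-\sigma}$. Hence $\Four K\geq2\sigma$, and we let $\sigma$ tend to $\min\{s/2,\beta\}$.
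\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:furst}]
Put $\beta=\max\{0,t-D+k\}$. The inequality $\Delta_{d,k}(s,t)\geq\min\{s,2\beta\}$ is trivial when $\beta=0$, and otherwise it is Lemma \ref{lma:lower}. It remains to find an FH-$(s,t)$-Furstenberg set $K$ with $\Four K\leq\min\{s,2\beta\}$.

Suppose first that $2\beta<s$. Then $\beta<k$, and we take $K$ and $\Lambda$ from Lemma \ref{lma:example}. We have $\Haus\Lambda\geq t$. Each plane of $\Lambda$ meets $K$ in a set with non-empty relative interior, which has Fourier dimension $k\geq s$ in that plane. So $K$ is as required.

Suppose next that $s\leq2\beta$. Here we use a product, as in \cite{FY}. There is a compact set $S\subset[0,1]^k$ of Lebesgue measure zero with $\Four S=s$. Indeed, for $s<k$ we can take a compact Salem set of dimension $s$, which exists by \cite[Chapters 17 and 18]{Ka}. For $s=k$, take a sequence of such sets which shrink to a point and whose dimensions tend to $k$, and form the closure of their union.

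Let $K=S\times[0,k+1]^{d-k}$ and $\Lambda=[0,1]^D$. Each plane of $\Lambda$ meets $K$ in an affine copy of $S$, so $K$ is an FH-$(s,t)$-Furstenberg set. If $\Four K>s$, then projection to $\RR^k$ gives a probability measure on $S$ whose Fourier transform is $O(|\xi|^{-\sigma})$ for some $\sigma>s/2$. For $s<k$, this contradicts $\Four S=s$. For $s=k$, the measure would have an $L^2$ density, which is impossible as $S$ is a null set. Thus $\Four K\leq s$.
\end{proof}

\section{Proofs of Theorems \ref{thm:shells} and \ref{thm:lattice}}\label{sec:proofs}
In both proofs, the point is that a function adapted to the holes has its Fourier transform concentrated on a thin set. For the shells, this set is a union of spheres. For the lattice, it is the dual lattice.

\begin{proof}[Proof of Theorem \ref{thm:shells}]
The norm is translation invariant, so we may take $c=0$. For real $\tau$ with $|\tau|\geq1$, put $F_\tau(x)=f(x)e(\tau|x|)$. We claim that
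\begin{equation}\label{eq:chirp}
\|F_\tau\|_\omega\to0\qquad\text{as }|\tau|\to\infty .
\end{equation}
Below, implied constants may depend on $f$ and $d$, but not on $\tau$. Write $\nabla^2$ for the Laplacian. Since the gradient of $|x|$ has length one, a direct calculation gives
\[
(\nabla^2+4\pi^2\tau^2)F_\tau=e(\tau|x|)\Bigl(\nabla^2f+4\pi i\tau\,\frac{x}{|x|}\cdot\nabla f+2\pi i\tau\,\frac{d-1}{|x|}f\Bigr).
\]
As $0\notin\supp f$, the right-hand side has $L^2$ norm $O(|\tau|)$. By Plancherel's theorem,
\[
\int(|\xi|^2-\tau^2)^2\,|\widehat{F_\tau}(\xi)|^2\,d\xi\ll\tau^2 .
\]
Now $(|\xi|^2-\tau^2)^2\geq\tau^2(|\xi|-|\tau|)^2$, and $F_\tau$ has the same $L^2$ norm as $f$. Hence
\[
\int\bigl(1+(|\xi|-|\tau|)^2\bigr)|\widehat{F_\tau}(\xi)|^2\,d\xi\ll1 .
\]
By the Cauchy--Schwarz inequality and polar coordinates,
\[
\|F_\tau\|_\omega^2\ll\int_{\RR^d}\frac{\omega(|\xi|)^2(1+|\xi|)^{-(d-1)}}{1+(|\xi|-|\tau|)^2}\,d\xi
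\ll\int_{-|\tau|}^\infty\frac{\omega(|\tau|+\rho)^2}{1+\rho^2}\,d\rho .
\]
The last integral tends to zero by dominated convergence, which proves \eqref{eq:chirp}.

Write $h(v)=1+\sum_{l\neq0}h_le(lv)$, where $\sum_{l\neq0}|h_l|<\infty$. Then $f_N-f=\sum_{l\neq0}h_lF_{lN}$, with absolute convergence in $L^1$. Taking Fourier transforms term by term, we obtain
\[
\|f_N-f\|_\omega\leq\Bigl(\sum_{l\neq0}|h_l|\Bigr)\sup_{|\tau|\geq N}\|F_\tau\|_\omega .
\]
By \eqref{eq:chirp}, this tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Fix a smooth function $\phi\geq0$ supported in $[-\kappa,\kappa]$ with $\int\phi=1$. For $H\geq1$, Poisson summation gives
\[
\Phi_H(v):=H\sum_{m\in\ZZ}\phi(H(v-m))=\sum_{n\in\ZZ}\widehat\phi(n/H)e(nv).
\]
The function
\[
\Psi(x,y)=\Phi_1(Ny)\prod_{i=1}^k\Phi_H(Nx_i/H)
\]
vanishes outside $G(H,N)$. It is an absolutely convergent trigonometric series with constant term $1$. Its frequencies are the vectors $N(n/H,l)$ with $(n,l)\in\ZZ^k\times\ZZ$. Since $\widehat\phi$ decays rapidly, the corresponding coefficient is
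\[
\ll(1+|n|/H)^{-k-1}(1+|l|)^{-2}.
\]

We integrate $\Psi$ against $\mu$ term by term. The terms with $l\neq0$ have frequencies of length at least $N$, so they contribute
\[
\ll N^{-\sigma}\sum_{n\in\ZZ^k}(1+|n|/H)^{-k-1}\ll N^{-\sigma}H^k .
\]
The terms with $l=0$ and $n\neq0$ contribute
\[
\ll N^{-\sigma}\Bigl(\sum_{0<|n|\leq H}(|n|/H)^{-\sigma}+\sum_{|n|>H}(|n|/H)^{-k-1}\Bigr)\ll N^{-\sigma}H^k,
\]
where we used $\sigma<k$. Thus there is a constant $C$, independent of $H$ and $N$, such that
\[
\int\Psi\,d\mu\geq1-CH^kN^{-\sigma}.
\]
If $N^\sigma>CH^k$, the integral is positive, and so $\mu(G(H,N))>0$.
\end{proof}

\end{document}
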